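\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\udiv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\udt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{A single energy functional for the inviscid and non-diffusive Oldroyd-B model in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tu, Wang and Wen [arXiv:2212.01212] proved that a two-dimensional Oldroyd-B model without viscosity or stress diffusion is globally well posed for small $H^3$ data, and found the decay rates of all derivatives up to order three. We give a short, self-contained proof of both results. An elementary trilinear estimate shows that one energy functional, with a time-dependent Fourier weight, is nonincreasing. This yields global existence, and the decay of the same functional yields the rates at every order. Neither Green functions nor an induction on the order of derivatives is needed. The original hypothesis for the lower bounds is satisfied by no initial datum, so we prove them under a weaker hypothesis which can be satisfied.
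\end{abstract}

\section{Introduction}
Oldroyd-B models describe a viscoelastic fluid by coupling the balance of momentum to an evolution equation for the elastic stress. We study the Cauchy problem
\begin{equation}\label{OB}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=K\udiv\tau,\\
\partial_t\tau+u\cdot\nabla\tau+\beta\tau=\alpha\mathbb{D}(u),\\
\udiv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0)
\end{cases}
\end{equation}
on $\R^2\times(0,\infty)$. Here $u$ is the velocity, $p$ the pressure, $\tau$ the symmetric stress tensor, $\mathbb D(u)=\frac12(\nabla u+\nabla u^T)$, and $\alpha,\beta,K$ are positive constants.

Let us recall the work closest to this problem. When a diffusion term $-\mu\Delta\tau$ is added, Elgindi and Rousset (\cite{ER}) constructed global strong solutions for large data. Decay rates for models with stress diffusion and zero viscosity were obtained in three dimensions by Huang, Wang, Wen and Zi (\cite{HWWZ}). Chen, Fei, Liu and Wu (\cite{CFLW}) recently gave two-sided bounds in critical spaces for the diffusive model without damping. For the related class of partially dissipative hyperbolic systems, Crin-Barat and Danchin (\cite{CD}) and Shou, Xu and Zhang (\cite{SXZ}) proved global existence and decay by Littlewood--Paley methods.

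The system \eqref{OB} itself was treated by Tu, Wang and Wen (\cite{TWW}). They let $\mu\to0$ in the solutions of \cite{ER}, compute the Green function, and improve the decay rates step by step through five energy functionals. Our purpose is to obtain their theorems by a direct argument. No result of the papers above is used in the proofs.

\subsection{Main results}
We write $U=(u,\tau)$ and $U_0=(u_0,\tau_0)$. The first result is \cite[Theorem 1.1]{TWW}.

\begin{theorem}\label{thm1}
There is $\epsilon_0=\epsilon_0(\alpha,\beta,K)>0$ with the following property. If $U_0\in H^3(\R^2)$, $\udiv u_0=0$, $\tau_0$ is symmetric and $\|U_0\|_{H^3}\le\epsilon_0$, then \eqref{OB} has a unique solution $U\in L^\infty([0,\infty);H^3(\R^2))$, and for all $t\ge0$
\begin{equation}\label{energy}
\|U(t)\|_{H^3}^2+\int_0^t\big(\|\nabla u\|_{H^2}^2+\|\tau\|_{H^3}^2\big)\ud s\le C(\alpha,\beta,K)\|U_0\|_{H^3}^2 .
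\end{equation}
\end{theorem}

The second result covers \cite[Theorem 1.2]{TWW}.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $\hat U_0\in L^\infty(\R^2)$, as is the case when $U_0\in L^1(\R^2)$. This norm need not be small. Let $k\in\{0,1,2,3\}$.
\begin{enumerate}[i)]
\item For all $t\ge0$,
\begin{equation}\label{upper}
\|\nabla^ku(t)\|_{L^2}\le C(1+t)^{-\frac12-\frac k2},\qquad
\|\nabla^k\tau(t)\|_{L^2}\le C(1+t)^{-1-\frac k2}.
\end{equation}
\item If $|\hat u_0|\ge c_0>0$ almost everywhere near $\xi=0$, then there is $t_1>0$ such that for all $t\ge t_1$,
\begin{equation}\label{lower}
\|\nabla^ku(t)\|_{L^2}\ge \frac1C(1+t)^{-\frac12-\frac k2},\qquad
\|\nabla^k\tau(t)\|_{L^2}\ge \frac1C(1+t)^{-1-\frac k2}.
\end{equation}
\end{enumerate}
The constants $C$ and $t_1$ depend only on $\alpha,\beta,K$ and $U_0$.
\end{theorem}

\begin{rem}
In \cite{TWW}, \eqref{lower} is stated for $U_0\in L^1$ with $\int u_0\ud x\neq0$. Since $\hat u_0$ is then continuous, this implies the hypothesis of ii). However, as is well known, an integrable divergence-free field has mean zero: let $r\downarrow0$ in $e\cdot\hat u_0(re)=0$ for each unit vector $e$. So the original statement, including its assertion that $t_1$ depends only on $\beta$, holds vacuously. Remark \ref{example} shows that the hypothesis of ii) can be met, and that the exponents in \eqref{upper} are optimal for $L^1$ data as well.
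\end{rem}

\subsection{Main ideas}
The linearized system dissipates the frequency $\xi$ at a rate comparable to
\[
\rho(\xi)=\frac{|\xi|^2}{1+|\xi|^2}.
\]
This is seen by adding a cross term to $|\hat U|^2$, following Umeda, Kawashima and Shizuta (\cite{UKS}); see also \cite{BZ,TWW}. Our main observation is Lemma \ref{trilinear}. In two dimensions, for \emph{any} radial weight $w$ with $0\le rw'(r)\le8w(r)$, the nonlinear terms in the $w$-weighted energy estimate are bounded by $C\|U\|_{H^3}$ times the weighted dissipation. The constant does not depend on $w$, so we may take
\[
w=(1+|\xi|^2)^3(1+\delta t\rho)^4 .
\]
The resulting energy $\HH(t)$ is nonincreasing, and all the upper bounds follow from the one estimate $\HH(t)\le C(1+t)^{-1}$. Each power of $\rho$ gains a power of $t$ but costs no regularity, because $\rho\le1$. For this reason $\nabla^3u$ and $\nabla^3\tau$ need no separate treatment.

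The other ingredients are classical. Growing Fourier weights were used for the Navier--Stokes equations by Foias and Temam (\cite{FT}), and Oliver and Titi (\cite{OT}) derived the decay of derivatives from them. Time-weighted energies for hyperbolic balance laws appear in \cite{KY}. We estimate $\HH$ by Schonbek's Fourier splitting (\cite{S}), closed by a Gronwall argument in the spirit of Wiegner (\cite{W}) and Zhang (\cite{Z}). A Lyapunov functional is also combined with Fourier splitting in \cite{TWW,HIS}.

Section \ref{sec2} contains the weighted estimate, Section \ref{sec3} the proof of Theorem \ref{thm1}, and Section \ref{sec4} the proof of Theorem \ref{thm2}.

With $\gamma=\sqrt{\alpha K}$, the substitution
\[
(u,\tau,p)(x,t)=(\gamma\tilde u,\alpha\tilde\tau,\gamma^2\tilde p)(\beta x/\gamma,\beta t)
\]
reduces both theorems to the case $\alpha=\beta=K=1$, which we assume from now on. The Fourier transform is unitary, and $\|f\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat f|^2\ud\xi$. We write $\langle\cdot,\cdot\rangle$ for the pointwise Hermitian product of vectors or matrices, and we identify a radial function with its profile. All constants are independent of $t$ and of the approximation parameter $n$. They are absolute in Sections \ref{sec2} and \ref{sec3}. In Section \ref{sec4} the generic constant $C$ may depend on $U_0$, while numbered constants $C_1,C_2$ remain absolute.

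\section{Uniform regularity}\label{sec2}
Let $\mathbb P$ be the Leray projection and, for $n\ge1$, let $J_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$. We use the Friedrichs approximation
\begin{equation}\label{approx}
\begin{cases}
\partial_tu^n+J_n\mathbb P(u^n\cdot\nabla u^n)=\mathbb P\udiv\tau^n,\\
\partial_t\tau^n+J_n(u^n\cdot\nabla\tau^n)+\tau^n=\mathbb D(u^n),\\
U^n(0)=J_nU_0 .
\end{cases}
\end{equation}
This is an ordinary differential equation with a locally Lipschitz vector field in the space of real pairs $U=J_nU\in L^2$ with $\udiv u=0$ and $\tau$ symmetric. Integration by parts gives
\begin{equation}\label{L2}
\udt\|U^n\|_{L^2}^2+2\|\tau^n\|_{L^2}^2=0,
\end{equation}
so the solution is global. It is $C^1$ in time with values in every $H^s$, which justifies the computations below. We omit the index $n$ in the rest of this section.

Put $a=|\hat U|$, an even function of $\xi$. Since $\udiv u=0$, the Fourier transform $N=(N_1,N_2)$ of $(u\cdot\nabla u,u\cdot\nabla\tau)$ satisfies
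\begin{equation}\label{N}
N(\xi)=\frac{i}{2\pi}\int\big(\xi\cdot\hat u(\xi-\eta)\big)\hat U(\eta)\ud\eta,
\qquad |N|\le|\xi|\,(a*a),\qquad a*a\le\|U\|_{L^2}^2 .
\end{equation}
For $0<|\xi|\le n$, the system \eqref{approx} reads
\begin{equation}\label{Fourier}
\partial_t\hat u=-B^*\hat\tau-PN_1,\qquad \partial_t\hat\tau+\hat\tau=B\hat u-N_2 .
\end{equation}
Here $P$ is the orthogonal projection of $\mathbb C^2$ onto $\xi^\perp$, and $Bv=\frac i2(\xi\otimes v+v\otimes\xi)$ maps $\xi^\perp$ into the symmetric matrices. Its adjoint is $B^*T=-iP(T\xi)$, and
\begin{equation}\label{B}
|Bv|^2=\tfrac12|\xi|^2|v|^2,\qquad |B^*T|^2\le\tfrac12|\xi|^2|T|^2 .
\end{equation}
With $\delta=1/128$, define
\[
L=a^2-\frac{\re\langle B\hat u,\hat\tau\rangle}{1+|\xi|^2},\qquad
w=(1+|\xi|^2)^3(1+\delta t\rho)^4,\qquad
\HH(t)=\int wL\ud\xi .
\]
By \eqref{B},
\begin{equation}\label{equiv}
\tfrac12a^2\le L\le2a^2,\qquad \|U(t)\|_{H^3}^2\le2\HH(t),\qquad \HH(0)\le2\|U_0\|_{H^3}^2 .
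\end{equation}

\begin{theorem}\label{uniform}
If $\|U_0\|_{H^3}\le\epsilon_0$ and $\epsilon_0\le1$ is a small enough absolute constant, then for all $n\ge1$ and $t\ge0$
\begin{equation}\label{main}
\udt\HH+\int w\Big(\frac18\rho a^2+|\hat\tau|^2\Big)\ud\xi\le0 .
\end{equation}
In particular, the solutions of \eqref{approx} satisfy \eqref{energy} uniformly in $n$.
\end{theorem}

The proof rests on two lemmas. The first is the energy inequality at a fixed frequency.

\begin{lemma}\label{pointwise}
For almost every $\xi$,
\begin{equation}\label{pt}
\partial_tL+\frac14\rho a^2+|\hat\tau|^2\le-2\re\langle N,\hat U\rangle+\rho\,a\,(a*a).
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish for $|\xi|>n$. For $|\xi|\le n$, \eqref{Fourier} gives
\[
\partial_ta^2=-2|\hat\tau|^2-2\re\langle N,\hat U\rangle .
\]
Using also \eqref{N}, \eqref{B} and $\re\langle B\hat u,\hat\tau\rangle\le\frac12|B\hat u|^2+\frac12|\hat\tau|^2$, we find
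\begin{align*}
\partial_t\re\langle B\hat u,\hat\tau\rangle
&=|B\hat u|^2-|B^*\hat\tau|^2-\re\langle B\hat u,\hat\tau\rangle
-\re\langle BPN_1,\hat\tau\rangle-\re\langle B\hat u,N_2\rangle\\
&\ge\tfrac14|\xi|^2|\hat u|^2-\tfrac12(1+|\xi|^2)|\hat\tau|^2-|\xi|^2a\,(a*a).
\end{align*}
Divide this by $1+|\xi|^2$ and subtract it from the first identity. The resulting dissipation is $\frac14\rho|\hat u|^2+\frac32|\hat\tau|^2\ge\frac14\rho a^2+|\hat\tau|^2$.
\end{proof}

The second lemma controls the right-hand side of \eqref{pt} for a whole class of weights.

\begin{lemma}\label{trilinear}
There is an absolute constant $C_0$ such that, for every positive radial weight $w$ whose profile is $C^1$ and satisfies $0\le rw'(r)\le8w(r)$,
\begin{equation}\label{tri}
\Big|2\re\int w\langle N,\hat U\rangle\ud\xi\Big|+\int w\rho\,a\,(a*a)\ud\xi
\le C_0\|U\|_{H^3}\int w\rho a^2\ud\xi .
\end{equation}
\end{lemma}

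\begin{proof}
We begin with the usual commutator cancellation. As $u$ is real and divergence free, $\hat u(\eta-\xi)=\overline{\hat u(\xi-\eta)}$ and $\xi\cdot\hat u(\xi-\eta)=\eta\cdot\hat u(\xi-\eta)$. Hence
\[
\Gamma(\xi,\eta)=\re\Big[i\big(\xi\cdot\hat u(\xi-\eta)\big)\langle\hat U(\eta),\hat U(\xi)\rangle\Big]
\]
satisfies $\Gamma(\eta,\xi)=-\Gamma(\xi,\eta)$ and $|\Gamma|\le\min\{|\xi|,|\eta|\}\,a(\xi)a(\eta)a(\xi-\eta)$. By \eqref{N},
\[
2\re\int w\langle N,\hat U\rangle\ud\xi=\frac1{2\pi}\iint\big(w(\xi)-w(\eta)\big)\Gamma(\xi,\eta)\ud\xi\ud\eta .
\]

Let $r_1\le r_2\le r_3$ be the numbers $|\xi|,|\eta|,|\xi-\eta|$ in increasing order, so that $r_3\le2r_2$. The functions $w$ and $\rho$ are nondecreasing, with $w(2r)\le2^8w(r)$ and $\rho(2r)\le4\rho(r)$. For $0\le r\le s$, the quantity $r(w(s)-w(r))$ is at most $rw(s)$, and it is also at most $\int_r^syw'(y)\ud y\le8(s-r)w(s)$. Therefore
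\[
\min\{|\xi|,|\eta|\}\,|w(\xi)-w(\eta)|\le8r_1w(r_3)\le Cr_1w(r_2),
\qquad w(\xi)\rho(\xi)\le Cw(r_2)\rho(r_2).
\]
Thus the left-hand side of \eqref{tri} is at most
\[
C\iint\big(r_1+\rho(r_2)\big)w(r_2)\,a(\xi)a(\eta)a(\xi-\eta)\ud\xi\ud\eta .
\]

The integrand is symmetric in the vectors $(\xi_1,\xi_2,\xi_3)=(-\xi,\eta,\xi-\eta)$. They sum to zero, and any two of them may be used as variables of integration. At the cost of a factor $6$, we may thus restrict to $|\xi_1|\le|\xi_2|\le|\xi_3|$. Now use $2a(\xi_2)a(\xi_3)\le a(\xi_2)^2+a(\xi_3)^2$, and increase $r_2$ to $r_3$ in the term containing $a(\xi_3)^2$. This gives the bound
\begin{equation}\label{lowhigh}
C\int w(\xi)a(\xi)^2\int_{|\zeta|\le|\xi|}\big(|\zeta|+\rho(\xi)\big)a(\zeta)\ud\zeta\ud\xi .
\end{equation}
Finally, in two dimensions
\begin{equation}\label{two}
\int_{|\zeta|\le r}\frac{|\zeta|^2\ud\zeta}{(1+|\zeta|^2)^3}=\frac\pi2\,\rho(r)^2,
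\qquad \int_{\R^2}\frac{\ud\zeta}{(1+|\zeta|^2)^3}=\frac\pi2 .
\end{equation}
By the Cauchy--Schwarz inequality, the inner integral in \eqref{lowhigh} is therefore at most $C\rho(\xi)\|U\|_{H^3}$.
\end{proof}

\subsection*{Proof of Theorem \ref{uniform}}
The weight in $\HH$ satisfies
\[
\frac{r\partial_rw}{w}=6\rho+8(1-\rho)\frac{\delta t\rho}{1+\delta t\rho}\in[0,8],
\qquad L\,\partial_tw\le 8\delta\, w\rho a^2=\frac1{16}w\rho a^2 .
\]
Multiplying \eqref{pt} by $w$, integrating, and applying Lemma \ref{trilinear}, we get
\[
\udt\HH+\int w\Big(\frac14\rho a^2+|\hat\tau|^2\Big)\ud\xi\le\Big(\frac1{16}+C_0\|U\|_{H^3}\Big)\int w\rho a^2\ud\xi .
\]
Take $\epsilon_0\le1/(64C_0)$. On any interval $[0,T]$ where $C_0\|U\|_{H^3}\le\frac1{16}$, we have \eqref{main}, and then \eqref{equiv} gives the better bound $C_0\|U\|_{H^3}\le2C_0\epsilon_0\le\frac1{32}$. By continuity, \eqref{main} holds for all $t$. Integrating it in time gives \eqref{energy}, because $w\ge(1+|\xi|^2)^3$ and $w\rho\ge|\xi|^2(1+|\xi|^2)^2$. \qed

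\section{Global existence and uniqueness}\label{sec3}
We now prove Theorem \ref{thm1}. The pair $U^n$ satisfies the two equations of \eqref{approx} with $J_n$ removed and with the forcing
\[
R^n=(1-J_n)\big(\mathbb P(u^n\cdot\nabla u^n),\,u^n\cdot\nabla\tau^n\big)
\]
added on the right. As $H^2(\R^2)$ is an algebra embedded in $L^\infty$, Theorem \ref{uniform} gives
\[
\|R^n\|_{L^2}\le n^{-2}\|u^n\cdot\nabla U^n\|_{H^2}\le Cn^{-2},\qquad \|\nabla U^n\|_{L^\infty}\le C .
\]
Let $V=U^m-U^n$. The difference of the transport terms is $u^m\cdot\nabla V+(u^m-u^n)\cdot\nabla U^n$. In the $L^2$ estimate for $V$, the first of these terms integrates to zero and the coupling terms cancel. Hence
\begin{equation}\label{diff}
\frac12\udt\|V\|_{L^2}^2\le\|\nabla U^n\|_{L^\infty}\|V\|_{L^2}^2+\|R^m-R^n\|_{L^2}\|V\|_{L^2}.
\end{equation}
By Gronwall's inequality, $(U^n)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. Being bounded in $H^3$, it converges in $C([0,T];H^2)$, and weakly in $H^3$ at each time. The limit $U$ solves \eqref{OB} with $\nabla p=(1-\mathbb P)(\udiv\tau-u\cdot\nabla u)$. It satisfies \eqref{energy} by weak lower semicontinuity and Fatou's lemma.

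Any solution in $L^\infty([0,\infty);H^3)$ has its time derivative in $L^\infty([0,\infty);H^2)$, by the projected equations. The difference of two such solutions therefore obeys \eqref{diff} without forcing, and uniqueness follows. \qed

\section{Decay estimates for the nonlinear system}\label{sec4}
To prove Theorem \ref{thm2}, we again work with $U^n$ and omit the index. All bounds are uniform in $n$. The upper bounds pass to the limit by weak convergence in $H^3$. The lower bounds are proved for integrals over a bounded set of frequencies, so they pass to the limit by strong convergence in $L^2$.

\subsection{An estimate of the low-frequency part}
Set
\[
Y(t)=A+\int_0^t\|U(s)\|_{L^2}^4\ud s,\qquad A=1+\|\hat U_0\|_{L^\infty}^2 .
\]

\begin{lemma}\label{low}
For all $t\ge0$ and almost every $|\xi|\le1$, we have $a(\xi,t)^2\le36\,Y(t)$.
\end{lemma}

\begin{proof}
For $|\xi|\le1$ we have $\frac12|\xi|^2\le\rho\le|\xi|$. By \eqref{N}, the right-hand side of \eqref{pt} is then at most
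\[
3|\xi|\,a\,\|U\|_{L^2}^2\le\tfrac18|\xi|^2a^2+18\|U\|_{L^2}^4\le\tfrac14\rho a^2+18\|U\|_{L^2}^4 .
\]
So $\partial_tL\le18\|U\|_{L^2}^4$. Integrate in time and use \eqref{equiv}.
\end{proof}

\subsection{Upper time-decay estimates}

\begin{lemma}\label{decayH}
If $\epsilon_0$ is a small enough absolute constant, then $Y(t)\le C$ and $\HH(t)\le C(1+t)^{-1}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $S(t)=\{\xi:\rho(\xi)\le32/(t+64)\}$. Outside $S(t)$ we have $\frac2{t+64}L\le\frac18\rho a^2$. On $S(t)$ we have $|\xi|^2\le64/(t+64)\le1$ and $w\le20$. Thus \eqref{main} and Lemma \ref{low} give
\[
\udt\HH+\frac2{t+64}\HH\le\frac4{t+64}\int_{S(t)}wa^2\ud\xi\le\frac{C_1Y(t)}{(t+64)^2}.
\]
Multiply by $(t+64)^2$ and integrate. Since $Y$ is nondecreasing and $\HH(0)\le2\le2Y$, we obtain
\begin{equation}\label{HY}
\|U(t)\|_{L^2}^2\le2\HH(t)\le\frac{C_2Y(t)}{1+t}.
\end{equation}
The constant $C_2$ is absolute, so we may require $C_2\epsilon_0^2\le\frac14$. By \eqref{L2} and \eqref{HY},
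\[
Y'=\|U\|_{L^2}^4\le\epsilon_0^2\|U\|_{L^2}^2\le\frac{Y}{4(1+t)},
\]
whence $Y\le A(1+t)^{1/4}$. Now \eqref{HY} gives $Y'\le C_2^2A^2(1+t)^{-3/2}$. So $Y$ is bounded, and \eqref{HY} completes the proof.
\end{proof}

\begin{corollary}
The estimates \eqref{upper} hold for $k=0,1,2,3$.
\end{corollary}

\begin{proof}
Since $1+\delta t\rho\ge\max\{1,\delta(1+t)\rho\}$, Lemma \ref{decayH} implies
\begin{equation}\label{all}
\int(1+|\xi|^2)^3\rho^ja^2\ud\xi\le C(1+t)^{-1-j},\qquad j=0,1,2,3,4 .
\end{equation}
As $|\xi|^{2k}\le(1+|\xi|^2)^3\rho^k$, the case $j=k$ gives the estimate for $u$. The case $j=4$ gives
\[
\big\||\xi|^k\hat\tau\big\|_{L^2(|\xi|>1)}\le C(1+t)^{-\frac52}\le C(1+t)^{-1-\frac k2}.
\]

For $|\xi|\le1$, integrate the second equation of \eqref{Fourier}:
\begin{equation}\label{tau}
\hat\tau(t)=e^{-t}\hat\tau_0+\int_0^te^{-(t-s)}(B\hat u-N_2)(s)\ud s .
\end{equation}
Put $q=\rho^{(k+1)/2}$. This function is nondecreasing and $q(2r)\le16q(r)$, so $q(\xi)\le16\big(q(\eta)+q(\xi-\eta)\big)$. Moreover $\|a\|_{L^1}\le C\|U\|_{H^3}\le C$ by \eqref{two}. By \eqref{N}, Young's inequality and \eqref{all} with $j=k+1$,
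\begin{align*}
\big\||\xi|^k(B\hat u-N_2)(s)\big\|_{L^2(|\xi|\le1)}
&\le C\|q\,(a+a*a)\|_{L^2}\\
&\le C(1+\|a\|_{L^1})\|qa\|_{L^2}\le C(1+s)^{-1-\frac k2}.
\end{align*}
Inserting this in \eqref{tau} gives $\||\xi|^k\hat\tau(t)\|_{L^2(|\xi|\le1)}\le C(1+t)^{-1-\frac k2}$.
\end{proof}

\subsection{Lower time-decay estimates}
The lower bounds hold because $\hat u$ has hardly changed at frequencies $|\xi|\ll t^{-1/2}$. Part ii) of Theorem \ref{thm2} is the case $\sigma=0$ of the next lemma.

\begin{lemma}\label{lowerlemma}
Let $0\le\sigma<1$, and suppose in addition that $|\hat u_0(\xi)|\ge c_0|\xi|^\sigma$ almost everywhere near $\xi=0$, with $c_0>0$. Then for $k=0,1,2,3$ and all large $t$,
\[
\|\nabla^ku(t)\|_{L^2}\ge\frac1C\,t^{-\frac{k+1+\sigma}{2-\sigma}},\qquad
\|\nabla^k\tau(t)\|_{L^2}\ge\frac1C\,t^{-\frac{k+2+\sigma}{2-\sigma}} .
\]
\end{lemma}

\begin{proof}
Let $|\xi|\le1$. Lemmas \ref{low} and \ref{decayH} and \eqref{N} give $a\le C$ and $|N|\le C|\xi|(1+t)^{-1}$. Hence $|\hat\tau|\le C(e^{-t}+|\xi|)$ by \eqref{tau}, and then $|\partial_t\hat u|\le C|\xi|^2+C|\xi|(1+t)^{-1}$ by \eqref{Fourier}. We integrate this in time and insert the result in \eqref{tau}, obtaining
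\[
|\hat u(t)-\hat u_0|+\frac{|\hat\tau(t)-B\hat u_0|}{|\xi|}
\le C\Big(|\xi|^2t+|\xi|\log(1+t)+\frac1{1+t}+\frac{e^{-t}}{|\xi|}\Big).
\]
Consider the annulus $r/2\le|\xi|\le r$, where $r=(\theta/t)^{1/(2-\sigma)}$ and $\theta>0$ is fixed. There the first term in parentheses is at most $\theta|\xi|^\sigma$, and the other three are $o(|\xi|^\sigma)$ uniformly as $t\to\infty$. Choose first $\theta$ small and then $t_1$ large, independently of $n$. For $t\ge t_1$ the right-hand side is then at most $\frac15c_0|\xi|^\sigma$. Since $|B\hat u_0|=|\xi||\hat u_0|/\sqrt2$, it follows that
\[
|\hat u(t)|\ge\tfrac12c_0|\xi|^\sigma,\qquad |\hat\tau(t)|\ge\tfrac12c_0|\xi|^{1+\sigma}
\]
almost everywhere on the annulus. The $L^2$ norms of $|\xi|^k\hat u$ and $|\xi|^k\hat\tau$ over it are thus at least $r^{k+1+\sigma}/C$ and $r^{k+2+\sigma}/C$, respectively. This proves the lemma and completes the proof of Theorem \ref{thm2}.
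\end{proof}

\begin{rem}\label{example}
Let $G_s$ be the heat kernel on $\R^2$. For $0\le\sigma<1$ and small $\epsilon>0$, take $\tau_0=0$ and
\[
u_0=\epsilon\int_1^\infty s^{-\frac{1+\sigma}2}\nabla^\perp G_s\ud s,
\qquad\text{so that}\qquad
|\hat u_0(\xi)|=\frac{\epsilon}{2\pi}|\xi|^\sigma\int_{|\xi|^2}^\infty y^{-\frac{1+\sigma}2}e^{-y}\ud y .
\]
These data satisfy all the hypotheses of Lemma \ref{lowerlemma}. For $\sigma=0$ they give an example for Theorem \ref{thm2} ii). For $\sigma>0$ they belong to $L^1$, because $\|\nabla G_s\|_{L^1}=Cs^{-1/2}$. As $\sigma$ can be arbitrarily small, no exponent in \eqref{upper} can be improved in the class of $L^1$ data.
\end{rem}

\end{document}
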